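# A short proof of the fractal classification of slow-fast Liénard equations at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Maesschalck, Huzak, Janssens and Radunović computed the Minkowski dimension of the unbounded orbits of the slow relation function of a polynomial Liénard equation. Their result consists of three theorems, proved separately in charts at infinity. We prove all three by one short, self-contained argument. In the coordinate $u=F(x)^{1/\deg F}$, the slow divergence integral is a constant plus an odd Laurent series, and one residue gives all its coefficients. The argument also gives the exact Minkowski content and settles the degenerate case that those authors left open.

## 1. Setting and results

### 1.1 Definitions

Following [1], consider $\dot x=y-F(x)$, $\dot y=-\epsilon g(x)$, where

$$F(x)=x^{n+1}+\sum_{i=0}^{n}b_ix^i,\qquad g(x)=Ax^m+\sum_{i=0}^{m-1}a_ix^i .$$

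(In [1], $G=-g$.) Assume that $F(0)=F'(0)=g(0)=0$ and that the polynomials $F'(x)/x$ and $g(x)/x$ are positive on $\mathbb R$. Then $m$ and $n$ are odd and $A>0$. Put

$$N=n+1,\qquad d=2n+1-m,\qquad \kappa=N^2/A,\qquad h=(F')^2/g .$$

The integers $N$ and $d$ are even, and $h(x)\sim\kappa x^{d-1}$ at infinity. Throughout, $\sim$ means that the ratio tends to $1$.

For $y>0$, let $\alpha(y)<0<\omega(y)$ be the two real solutions of $F(x)=y$. The *slow divergence integrals* are

$$I_-(y)=-\int_0^{\omega(y)}h(x)\,dx,\qquad I_+(y)=-\int_0^{\alpha(y)}h(x)\,dx,\qquad I=I_--I_+ .$$

The functions $I_\pm$ are real analytic and strictly decreasing on $(0,\infty)$, and they tend to $0$ as $y\to0$. If $d\ge0$, both tend to $-\infty$ as $y\to\infty$. If $d<0$, both have finite limits, and **we assume, as in [1], that these limits are equal**. The *slow relation function* $S$, defined by

$$I_+(S(y))=I_-(y),$$

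is therefore an increasing bijection of $(0,\infty)$.

For a bounded set $E\subset\mathbb R$, let $|E_\delta|$ be the length of its $\delta$-neighbourhood. Its Minkowski dimension is

$$\dim_BE=1-\lim_{\delta\to0}\frac{\log|E_\delta|}{\log\delta},$$

when the limit exists. A set of dimension $D$ is *Minkowski nondegenerate* if $|E_\delta|/\delta^{1-D}$ stays between two positive constants as $\delta\to0$. It is *Minkowski measurable* if this ratio has a finite positive limit, called its *content*.

For an orbit $U=\{y_0,y_1,\dots\}$ tending to $+\infty$, these notions refer, as in [1], to the bounded set

$$E=\{y_l^{-\theta/N}:l\ge0\},\qquad \theta=\begin{cases}1,&d\ge0,\\ 2N/(m+1),&d<0.\end{cases}$$

### 1.2 The theorem

Let $j_b$ be the largest $j$ with $b_{2j+1}\ne0$, and let $j_a$ be the largest $j$ with $a_{2j}\neq0$. Put $k_b=n-2j_b$ and $k_a=m-2j_a$, with the value $\infty$ if the index does not exist. Let $k=\min(k_a,k_b)$. If $k$ is finite, it is a positive odd integer, so $k\ne d$. In that case put

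$$b=b_{N-k},\qquad a=a_{m-k},\qquad C=(m+1-k)\,b-\frac{N}{A}\,a,$$

where coefficients with negative index are zero.

**Theorem 1.** *Suppose $k<\infty$. If $k>d$, then $I(y)$ has a finite limit $I_*$ as $y\to\infty$. Define $q$ and $c$ in the following two cases.*

* **(A)** *If $k>d$ and $I_*\neq0$, put $q=d$ and $c=I_*$.*
* **(B)** *If $C\ne0$, and either $k<d$, or $k>d$ and $I_*=0$, put $q=k$ and $c=\dfrac{2NC}{A(k-d)}$.*

*In both cases $I(y)\sim c\,y^{(d-q)/N}$. For every sufficiently large $y_0$, the orbit $U$ of $y_0$ under $S$ (if $c<0$) or under $S^{-1}$ (if $c>0$) increases to $+\infty$, and*

$$\dim_BU=D:=\frac{q}{q+\theta}.$$

*If $q>0$, then $U$ is Minkowski measurable, hence nondegenerate, with content*

$$\frac1D\left(\frac{2\kappa}{\theta|c|}\right)^{1-D}. \tag{1}$$

Theorem 1 contains every assertion of Theorems 2.1–2.3 of [1]. Section 3 matches the statements item by item.

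### 1.3 Previous work and what is new

The classification is due to De Maesschalck, Huzak, Janssens and Radunović [1]. They pass to Poincaré–Lyapunov charts and compare implicit expansions of the two branches of the curve $y=F(x)$. They do this separately for $d>0$, $d=0$ and $d<0$, and then treat thirteen subcases. The dimensions come from results of Elezović, Županović and Žubrinić [2] on one-dimensional orbits. The case $k_a=k_b$, $C=0$ is left there as a topic for further study.

I know of no other proof of the classification. The survey [3] refers to [1] for it. The later paper [4] treats piecewise smooth classical Liénard equations at infinity, again on the Poincaré–Lyapunov disc. The thesis [5], of which I have seen only the abstract, also covers unbounded canard cycles.

The contributions of this note are as follows.

1. **One proof for all degrees (Section 2).** It uses one Laurent series and one recurrence. It needs no compactified vector field, no invariance theorem for the slow divergence integral, and no result from [1] or [2].
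2. **A stronger conclusion.** Nondegeneracy is improved to measurability, with the content (1).
3. **The open case (Section 4).** Theorem 2 classifies every system of Section 1.1, including those with $C=0$.

The ingredients are classical. Straightening $F$ to a pure power is standard at the origin, and it is used there, with $F=u^2$, in [4, Section 3.1]. Here it is done at infinity. The residue computation is Jacobi's proof of Lagrange inversion; see [6, Section 4.1]. Step 3 below is the elementary half of the Lapidus–Pomerance criterion for Minkowski measurability [7], and we include its proof.

## 2. Proof of Theorem 1

### Step 1. The integral $I$ is a constant plus an odd series

The reversed polynomials

$$\hat F(t)=t^NF(1/t),\qquad \hat f(t)=t^nF'(1/t)/N,\qquad \hat g(t)=t^mg(1/t)/A$$

have constant term $1$. The map $\phi(x)=x\hat F(1/x)^{1/N}=x+O(1)$ is conformal near $\infty$ and satisfies $\phi^N=F$. Its inverse $X(u)=u+O(1)$ is real for real $u$. Since $N$ is even, this single function describes both branches:

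$$\omega(u^N)=X(u),\qquad \alpha(u^N)=X(-u)\qquad\text{for large }u>0 .$$

Expand $h\,dx$ in the coordinate $u$. For large $|u|$ we get a convergent Laurent series

$$w(u):=h(X(u))X'(u)=\sum_{j\ge0}w_ju^{d-1-j},\qquad w_0=\kappa .$$

By the chain rule, and because $d$ is even,

$$\frac{d}{du}I_-(u^N)=-w(u)\sim-\kappa u^{d-1},\qquad \frac{d}{du}I_+(u^N)=w(-u)\sim-\kappa u^{d-1}. \tag{2}$$

In the difference $-w(u)-w(-u)$, the terms with even $j$ cancel. Integrating, we obtain a real constant $K$ such that

$$I(u^N)=K+2\sum_{j\text{ odd}}\frac{w_j}{j-d}\,u^{d-j}. \tag{3}$$

To compute $w_j$, integrate over a large circle and substitute $u=\phi(x)$:

$$w_j=\frac1{2\pi i}\oint w(u)u^{j-d}\,du=\frac1{2\pi i}\oint h(x)\phi(x)^{j-d}\,dx=\kappa\,[t^j]\Big(\hat f^{\,2}\,\hat g^{-1}\,\hat F^{(j-d)/N}\Big). \tag{4}$$

Here $[t^j]$ denotes the coefficient of $t^j$. The last equality holds because $h(x)=\kappa x^{d-1}\hat f(1/x)^2/\hat g(1/x)$.

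By the definition of $k$, the polynomials $\hat f,\hat g,\hat F$ have no odd terms of degree below $k$. Their coefficients of $t^k$ are $(N-k)b/N$, $a/A$ and $b$, respectively. Modulo $t^{k+1}$, each is therefore an even polynomial with constant term $1$, multiplied by $1+\beta t^k$, where $\beta$ is the coefficient just listed. So (4) gives $w_j=0$ for odd $j<k$, and

$$w_k=\kappa\left(\frac{2(N-k)}{N}\,b-\frac aA+\frac{k-d}{N}\,b\right)=\frac{NC}{A},$$

where we used $2N-d=m+1$. Thus (3) reads

$$I(u^N)=K+\frac{2NC}{A(k-d)}\,u^{d-k}+O(u^{d-k-2}). \tag{5}$$

If $k>d$, the limit $I_*=K$ exists. In both cases (A) and (B), formula (5) gives

$$I(u^N)\sim c\,u^{d-q}. \tag{6}$$

Case (A) forces $d\ge0$, since $I_*=0$ is assumed when $d<0$. Hence either $q>0$, or $q=d=0$.

### Step 2. The growth of the orbit

Take $y_0$ so large that $I$ has the sign of $c$ on $[y_0,\infty)$. If $c<0$, let $y_{l+1}=S(y_l)$ and $J=I_+$. If $c>0$, let $y_{l+1}=S^{-1}(y_l)$ and $J=I_-$. In either case the definition of $S$ says that

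$$J(y_l)-J(y_{l+1})=|I(y_l)|. \tag{7}$$

Since $J$ decreases, $(y_l)$ increases. A finite limit would be a zero of $I$ by (7), so $y_l\to\infty$.

Put $u_l=y_l^{1/N}$, $\rho_l=u_{l+1}/u_l>1$ and $\gamma=|c|/\kappa$. By (2), the left side of (7) is asymptotic to $\kappa\int_{u_l}^{u_{l+1}}u^{d-1}du$. By (6), the right side is asymptotic to $|c|u_l^{d-q}$. Dividing by $\kappa u_l^d$ gives

$$\int_1^{\rho_l}s^{d-1}\,ds\sim\gamma\,u_l^{-q}. \tag{8}$$

If $q=d=0$, this says that $\log\rho_l\to\gamma>0$. The points of $E=\{u_l^{-\theta}\}$ then decay exponentially, so all but $O(\log(1/\delta))$ of them lie in $[0,\delta]$. Hence $2\delta\le|E_\delta|=O(\delta\log(1/\delta))$ and $\dim_BU=0$, as claimed.

Now let $q>0$. The right side of (8) tends to $0$, so $\rho_l\to1$, and (8) becomes $\rho_l-1\sim\gamma u_l^{-q}$. Therefore

$$u_{l+1}^q-u_l^q=u_l^q(\rho_l^q-1)\to q\gamma,\qquad\text{and so}\qquad u_l^q\sim q\gamma\, l .$$

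Since $1/D=(q+\theta)/q$, the gaps between consecutive points of $E$ satisfy

$$\lambda_l:=u_l^{-\theta}(1-\rho_l^{-\theta})\sim\theta\gamma\,u_l^{-q-\theta}\sim L\,l^{-1/D},\qquad L=\theta\gamma\,(q\gamma)^{-1/D}. \tag{9}$$

### Step 3. The length of the neighbourhood

The set $E_\delta$ covers length $\min(\lambda_l,2\delta)$ of the $l$-th gap, and length $\delta$ beyond each end of $E$. Thus

$$|E_\delta|=2\delta+\sum_{l\ge0}\min(\lambda_l,2\delta).$$

For any $\Lambda>0$, comparison of a monotone sum with its integral gives

$$\sum_{l\ge1}\min(\Lambda l^{-1/D},2\delta)=\int_0^\infty\min(\Lambda s^{-1/D},2\delta)\,ds+O(\delta)=\frac{\Lambda^D(2\delta)^{1-D}}{1-D}+O(\delta).$$

Apply this with $\Lambda$ slightly smaller and slightly larger than $L$, and use (9). The finitely many exceptional gaps contribute $O(\delta)$. Letting $\Lambda\to L$, we obtain

$$\lim_{\delta\to0}\frac{|E_\delta|}{\delta^{1-D}}=\frac{2^{1-D}L^D}{1-D}=\frac1D\left(\frac{2}{\theta\gamma}\right)^{1-D}.$$

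The last equality uses $L^D=(\theta\gamma)^{D-1}\theta/q$ and $\theta/q=(1-D)/D$. This gives the dimension $D$ and the content (1). ∎

## 3. The original statements

This section only translates notation. We use the numbering of the arXiv version of [1], where $A$ is normalized to $1$ unless $d=0$. The hypotheses there fall into three rows.

| Hypothesis | $k$ | $k-d$ | $C$ | Items of [1] |
|---|---|---|---|---|
| $k_b<k_a$ | $n-2j_b$ | $m-n-2j_b-1$ | $(m-n+2j_b+1)b_{2j_b+1}$ | 2.1.1, 2.2.2, 2.3.1 |
| $k_a<k_b$ | $m-2j_a$ | $2m-2n-2j_a-1$ | $-Na_{2j_a}/A$ | 2.1.2, 2.2.3, 2.3.2 |
| $k_a=k_b$, $C\neq0$ | $n-2j_b$ | $m-n-2j_b-1$ | $(m-n+2j_b+1)b_{2j_b+1}-Na_{2j_a}/A$ | 2.1.3, 2.2.4, 2.3.3 |

In the first row the factor $m-n+2j_b+1$ is odd, so $C\ne0$. This factor exceeds $k-d$, so $C$ has the sign of $b_{2j_b+1}$ whenever $k>d$. In the second row $C$ has the sign of $-a_{2j_a}$. In the third row $C$ is the constant called $C$ in [1].

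**Theorem 2.1 ($d>0$).** Parts (a) are case (B) with $k<d$. For $C>0$ we get $I\to-\infty$ and iterate $S$. For $C<0$ we get $I\to+\infty$ and iterate $S^{-1}$. The dimension is $k/(k+1)$.

Parts (b) have $k>d$. If $I_*\ne0$, case (A) gives dimension $d/(d+1)$, and we iterate $S$ exactly when $I_*<0$. If $I_*=0$, case (B) gives dimension $k/(k+1)$, and we iterate $S$ exactly when $C<0$.

**Theorem 2.2 ($d=0$).** Here $k>d$, so $I_*$ exists. Item 1 is case (A), with dimension $0$. Items 2–4 are case (B), with dimension $k/(k+1)$. The sign rules are those of parts (b) above.

**Theorem 2.3 ($d<0$).** Here $k>d$ and $I_*=0$, so case (B) applies. We iterate $S$ exactly when $C<0$, and the dimension is

$$\frac{k}{k+\theta}=\frac{k(m+1)}{k(m+1)+2(n+1)}.$$

## 4. The degenerate case

Formulas (2)–(4) use no assumption on $k$ or $C$, so they also decide the case left open in [1]. Nothing in this section is needed for Theorem 1.

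**Theorem 2.** *Consider any system as in Section 1.1, and let $w_j$ be given by (4).*

1. *If $w_j=0$ for all odd $j$, then $I\equiv0$ and $S$ is the identity.*
2. *Otherwise, let $\nu$ be the least odd $j$ with $w_j\ne0$. Then Theorem 1 holds with $k$ replaced by $\nu$ and $C$ replaced by the nonzero number $Aw_\nu/N$. In particular, one of the cases (A) and (B) always applies.*
3. *In the situation of part 2, $\nu\le n(m+n-3)$. So only finitely many of the coefficients (4) need to be computed.*

*Proof.* In part 1, $I$ is constant for large $y$ by (3). It is analytic on $(0,\infty)$ and tends to $0$ as $y\to 0$, so it vanishes identically.

In part 2, formula (3) gives (5) with the stated replacements. From (5) onward, the proof of Theorem 1 is unchanged.

For part 3, write $F'=xf_1$ and $g=xg_1$. The polynomial

$$P(x,z)=\frac{f_1(x)g_1(z)-f_1(z)g_1(x)}{x-z}$$

has total degree at most $e=m+n-3$. Differentiating the definition of $I$ gives

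$$I'(y)=\frac{F'(\alpha)}{g(\alpha)}-\frac{F'(\omega)}{g(\omega)}=-\frac{(\omega-\alpha)P(\omega,\alpha)}{g_1(\omega)g_1(\alpha)}.$$

By (3), $I'(u^N)\sim-(2w_\nu/N)\,u^{n-m-\nu}$. Hence $P(X(u),X(-u))$ is asymptotic to a nonzero multiple of $u^{e-\nu}$. In particular $P\neq0$, so $e\ge0$.

For each of the $n$ numbers $\zeta\neq1$ with $\zeta^N=1$, put $P_\zeta(u)=P(X(u),X(\zeta u))$. These functions are holomorphic for large $|u|$ and are $O(|u|^e)$. With $x=X(u)$, the numbers $X(\zeta u)$ are the $n$ roots in $z$ of

$$\frac{F(z)-F(x)}{z-x}.$$

This polynomial is monic in $z$, with coefficients in $\mathbb C[x]$. So every elementary symmetric function of the $P_\zeta$ is a polynomial in $x$.

Suppose that exactly $r$ of the $P_\zeta$ are not identically zero; $P_{-1}$ is one of them. Their product is the $r$-th elementary symmetric function of all the $P_\zeta$. It is therefore a nonzero polynomial in $X(u)$, and it cannot tend to $0$ as $u\to+\infty$. But this product is $O(u^{re-\nu})$. Hence $\nu\le re\le ne$. ∎

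**Example.** Let $F=x^4+x^3+x^2$ and $g=\frac14F'+sx$, with $s\ge0$. The hypotheses of Section 1.1 hold, with $m=n=3$, $d=4$, $\kappa=16$, $k_a=k_b=1$ and $C=0$.

If $s=0$, then $h=4F'$ and $I_\pm(y)=-4y$. So $S$ is the identity although $F$ is not even, and all $w_j$ with odd $j$ vanish.

For general $s$ we have $\hat g=\hat f+st^2$, so $\hat f^{\,2}/\hat g=\hat f-st^2+O(t^4)$. Comparing (4) with its value at $s=0$ gives

$$w_1=0,\qquad w_3=-16s\,[t^1](1+t+t^2)^{-1/4}=4s .$$

For $s>0$ we get $\nu=3$ and $I(y)\sim-8s\,y^{1/4}$. The orbit under $S$ of any large $y_0$ is Minkowski measurable of dimension $3/4$. For $m=n=3$, the theorems of [1] give only the value $1/2$, so the degenerate case produces a new dimension.
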